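\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\x}{\mathbf x}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Common univoque bases]{Common univoque bases of real numbers: transversality, rational rank and joint orbits}
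\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U(x)$ be the set of bases $q\in(1,M+1]$ in which $x>0$ has exactly one expansion with digits $0,1,\ldots,M$, and let $s(q)$ be the Hausdorff dimension of the univoque set in base $q$. We prove that the sets $\U(x)$ are transverse to one another: if $x_1,\ldots,x_k$ are linearly independent over $\Q$, then $\U(x_1)\cap\cdots\cap\U(x_k)$ has local dimension at most $\max\{0,1-k(1-s(q))\}$ at every base $q$. The common univoque bases of a finite subset of $(0,1]$ have dimension one, while those of a set of infinite rational rank have dimension zero. The upper bounds come from an analogue of Furstenberg's intersection conjecture in the parameter space of $\beta$-transformations. For every rationally independent $k$-tuple in $(0,1)$ and every $\theta\in[0,k]$, the bases in which its joint orbit closure has dimension at most $\theta$ form a set of dimension exactly $\max\{0,\theta-k+1\}$. For arbitrary tuples we show that the only obstruction to the upper bound is a linear relation, over the rational functions, between the digit power series.
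\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $M\ge1$. For $q>1$, a \emph{$q$-expansion} of a real number $x$ is a sequence $(d_i)\in\{0,1,\ldots,M\}^\N$ with
\[
x=\sum_{i=1}^\infty\frac{d_i}{q^i}.
\]
These expansions go back to R\'enyi \cite{Renyi}, and the study of unique ones to Erd\H os, Jo\'o and Komornik \cite{EJK}. For $q\in(1,M+1]$ let $\U_q$ be the set of numbers with exactly one $q$-expansion, and for $x>0$ let
\[
\U(x):=\{q\in(1,M+1]:x\in\U_q\}
\]
be the set of \emph{univoque bases} of $x$. Put
\[
s(q):=\dim_H\U_q,\qquad s(J):=\sup_{q\in J}s(q)\quad\text{for }J\subset(1,M+1].
\]
By Komornik, Kong and Li \cite{KKL} and Allaart and Kong \cite{AK}, the function $s$ is continuous, vanishes near $1$, and is smaller than $1$ on $(1,M+1)$. Moreover, $s(q)\log q$ is the topological entropy of the set of unique $q$-expansions.

A single set $\U(x)$ is now fairly well understood. For $x\in(0,1]$ it is a null set of Hausdorff dimension one (L\"u, Tan and Wu \cite{LTW} for $M=1$; see \cite{KLLWX} in general). Kong, Li, L\"u, Wang and Xu \cite{KLLWX} proved a variation principle: away from the closure of $\U(1)$, the local dimension of $\U(x)$ at $q$ equals that of $\U_q$ at $x$. Thus moving the base has the same effect on one number as moving the number.

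Much less is known about several numbers at once. Hu, Huang and Kong \cite{HHK} showed that finitely many rationals in $(0,1]$ with finite expansions in base $M+1$ share a set of univoque bases of full dimension. The opposite problem is to prove that different numbers behave independently. There is only one parameter for $k$ conditions, so each condition must be shown to cut down the fractal set left by the others. Our first result does this for any number of points and at all bases.

\begin{theorem}\label{th:transversal}
Let $x_1,\ldots,x_k>0$ be linearly independent over $\Q$. Then for every nonempty $J\subset(1,M+1]$,
\begin{equation}\label{eq:main}
\dim_H\big(J\cap\U(x_1)\cap\cdots\cap\U(x_k)\big)\le\max\big\{0,\,1-k(1-s(J))\big\}.
\end{equation}
For $k=2$ it suffices to assume that $x_1/x_2\ne a/b$ for all $a,b\in\{1,\ldots,M\}$. In particular, for $M=1$ the bound holds for any two distinct numbers.
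\end{theorem}

Since $s$ is continuous, the local dimension of the intersection at $q$ is at most $\max\{0,1-k(1-s(q))\}$. Letting $k$ grow gives the second half of the following dichotomy.

\begin{theorem}\label{th:rank}
Let $X\subset(0,\infty)$ and $\U(X):=\bigcap_{x\in X}\U(x)$.
\begin{itemize}
\item[(i)] If $X$ is a finite subset of $(0,1]$, then $\dim_H\U(X)=1$.
\item[(ii)] If $X$ spans an infinite-dimensional space over $\Q$, then $\dim_H\U(X)=0$.
\end{itemize}
\end{theorem}

So the planar set $\{(x,q):x\in\U_q\}$ contains no product $X\times S$ with $X$ uncountable and $\dim_HS>0$.

The phenomenon behind Theorem \ref{th:transversal} is not special to unique expansions. Let $T_q(x)=qx\bmod1$. For $\x=(x_1,\ldots,x_k)\in(0,1)^k$ let $O_q(\x)$ be the closure in $[0,1]^k$ of
\[
\{(T_q^nx_1,\ldots,T_q^nx_k):n\ge0\}.
\]
The dependence of a single orbit on $q$ has been studied at least since Schmeling \cite{Schmeling}. We determine exactly how often $k$ orbits can together stay in a small set.

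\begin{theorem}\label{th:orbits}
Let $x_1,\ldots,x_k\in(0,1)$ be linearly independent over $\Q$. For every nonempty open interval $J\subset(1,\infty)$ and every $\theta\in[0,k]$,
\[
\dim_H\{q\in J:\dim_HO_q(\x)\le\theta\}=\max\{0,\theta-k+1\}.
\]
\end{theorem}

\begin{remark}
Furstenberg's intersection conjecture \cite{F70}, proved by Shmerkin \cite{Shmerkin} and Wu \cite{Wu}, concerns one number in two independent bases. It implies that, outside a zero-dimensional set of numbers, the dimensions of the two orbit closures add up to at least $1$. In Theorem \ref{th:orbits} the numbers are fixed and the base varies. Together with Lemma \ref{lem:orbit} it shows, for example, that there is a zero-dimensional set of bases outside of which
\[
\sum_{i=1}^k\big(1-\dim_HO_q(x_i)\big)<1
\]
for every $k$ and all rationally independent algebraic numbers $x_1,\ldots,x_k\in(0,1)$. The independence hypothesis cannot be dropped from the theorem; see Remark \ref{rem:example}.
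\end{remark}

All these upper bounds follow from one statement about arbitrary tuples. Put $\Sigma:=\{0,\ldots,M\}^k$ and $\Omega:=\Sigma^\N$. We identify $\om\in\Omega$ with the vector of power series
\[
\om(z):=\sum_{n\ge1}\om_nz^n,
\]
so that $\om$ is a $q$-expansion of $\x\in(0,\infty)^k$ when $\om(1/q)=\x$. Call it \emph{greedy from $N$ on} if each coordinate $(d_i)$ satisfies
\begin{equation}\label{eq:greedy}
\sum_{i\ge1}d_{n+i}q^{-i}<1\quad\text{whenever }n\ge N\text{ and }d_n<M,
\end{equation}
and \emph{eventually greedy} if this holds for some $N$. Let $h(\om)$ be the exponential growth rate of the number of subwords of $\om$ of length $n$. Finally, call $\om$ \emph{resonant} for $\x$ if
\begin{equation}\label{eq:resonant}
A(z)\cdot(\om(z)-\x)\equiv0\quad\text{for some nonzero }A\in\Z[z]^k.
\end{equation}

\begin{theorem}\label{th:general}
Let $\x\in(0,\infty)^k$ and $\theta\ge0$. The set of $q>1$ in which $\x$ has an eventually greedy, non-resonant expansion $\om$ with $h(\om)\le\theta\log q$ has Hausdorff dimension at most $\max\{0,\theta-k+1\}$.
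\end{theorem}

As in the work of Baker and DeMarco \cite{BD} on preperiodic points, too many common special parameters force an identity. The theorem also applies to two expansions of the same number.

\begin{corollary}\label{cor:multiple}
Let $x>0$ be irrational and let $J\subset(1,M+1]$ be nonempty. The set of $q\in J$ in which $x$ has at least two but only finitely or countably many expansions has dimension at most $\max\{0,2s(J)-1\}$.
\end{corollary}

To prove Theorem \ref{th:general} we magnify the set of bases, using Furstenberg's CP-chains \cite{F70,F08}. This yields a stationary process of digits, together with measures that live on parallel lines in $\R^k$. The direction of the lines depends on all the digits, and we have no Diophantine control of it. This is the obstacle to using slicing theorems that rest on exponential separation, such as those of Shmerkin \cite{Shmerkin} and Corso and Shmerkin \cite{CS}. We consider instead the span, over the field of Laurent series, of the differences of digit sequences along a line. If the span is full, determinants eliminate the direction, and Hochman's inverse theorem \cite{Hochman} forces large entropy. If the span is proper, a martingale estimate and a theorem of Cantor \cite{Cantor} show that it is defined over $\Q(z)$. Comparing orders of vanishing at nearby bases then gives \eqref{eq:resonant}. The entropy step follows Hochman's method and is related to the theorem of Jordan and Rapaport \cite{JR} on ergodic measures on the line. Ratios of integer power series also appear as obstructions in the work of Rapaport and Varj\'u \cite{RV}.

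Section \ref{sec:prelim} collects four tools. Section \ref{sec:entropy} treats projections of a stationary process, and Section \ref{sec:lines} proves the alternative just described. Theorems \ref{th:general} and \ref{th:orbits} are proved in Section \ref{sec:orbits}, and the results on univoque bases in Section \ref{sec:univoque}. We end with some questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We write $\la=1/q$ and $\chi=\log q$. The left shift is $\si$, the word $\om_1\ldots\om_n$ is $\om_1^n$, and $[w]$ is the cylinder of a word $w$.

\subsection{Expansions in nearby bases}

\begin{lemma}\label{lem:nearby}
Fix $\x\in(0,\infty)^k$ and a compact interval $\Lambda\subset(0,1)$. Let $\om(\la)=\x$ with $\la\in\Lambda$, and let $v=\frac{d\om}{dz}(\la)$, which is nonzero.
\begin{itemize}
\item[(i)] If $\tilde\om(\tilde\la)=\x$, $\tilde\la\in\Lambda$ and $\tilde\om\in[\om_1^n]$, then $|\tilde\la-\la|\le C\la^n$, where $C=C(\x,\Lambda,M)$.
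\item[(ii)] Suppose $\om^{(i)}(\la_i)=\x$, $\la_i\in\Lambda$ and $\om^{(i)}\in[\om_1^{n_i}]$, where $n_i\to\infty$. If $\si^{n_i}\om\to\xi$ and $\si^{n_i}\om^{(i)}\to\xi'$, then $(\la_i/\la)^{n_i}\to1$, the limit $t=\lim\la^{-n_i}(\la_i-\la)$ exists, and
\[
\xi'(\la)-\xi(\la)=-tv.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) with the smaller of the two parameters in the bound, so by symmetry let $\la<\tilde\la$. Let $f,g$ be the first coordinates of $\om,\tilde\om$. As $g$ has nonnegative coefficients and $g(0)=0$, we have $g(\la)\le(\la/\tilde\la)x_1$. Hence
\[
x_1(1-\la/\tilde\la)\le f(\la)-g(\la)\le M\la^{n+1}/(1-\la).
\]

For (ii), part (i) shows that $\la^{-n_i}(\la_i-\la)$ is bounded, so $(\la_i/\la)^{n_i}\to1$. With $c_i=\si^{n_i}\om^{(i)}-\si^{n_i}\om$ we have $\la_i^{n_i}c_i(\la_i)=\om(\la)-\om(\la_i)$. Divide by $\la^{n_i}$ and let $i\to\infty$.
\end{proof}

\subsection{A Diophantine condition on the base}
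Consider the $k\times k$ matrices whose entries are polynomials of degree at most $n$ with coefficients in $\{0,\pm1,\ldots,\pm M\}$. Let $\mathcal V_{n,b}$ be the set of their determinants that are not divisible by $z^{b+1}$.

\begin{lemma}\label{lem:dioph}
There is a set $\mathcal E\subset(0,1)$ of Hausdorff dimension zero with the following property. For $\la\in(0,1)\setminus\mathcal E$ and $b\ge1$ there is an integer $K\ge1$ such that $|D(\la)|\ge\la^{Kn}$ for all large $n$ and all $D\in\mathcal V_{n,b}$.
\end{lemma}

\begin{proof}
Fix $b$ and a compact interval $\Lambda\subset(0,1)$. The coefficient of $z^j$ in $D\in\mathcal V_{n,b}$ is an integer of size $O((j+1)^{k-1})$, uniformly in $n$. So the closure of $\bigcup_n\mathcal V_{n,b}$ under locally uniform convergence in the unit disc is compact, and it does not contain $0$. The orders of the zeros in $\Lambda$ of its members are therefore bounded by some $r\ge1$. We claim that there is $c>0$ with
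\[
|D(\la)|\ge c\min\{1,\dist(\la,D^{-1}(0))\}^r\qquad(\la\in\Lambda,\ D\in\textstyle\bigcup_n\mathcal V_{n,b}),
\]
where complex zeros are included. Otherwise, take counterexamples for $c=1/i$ with $D_i\to D$ and $\la_i\to\la$. By Hurwitz's theorem, at most $r$ zeros of $D_i$ tend to $\la$. After division by the corresponding linear factors, $D_i$ converges uniformly near $\la$ to a function without zeros. This is a contradiction.

The polynomials in $\mathcal V_{n,b}$ have $2^{O(n)}$ zeros in total. Thus the $\la\in\Lambda$ with $|D(\la)|<\la^{Kn}$ for some $D\in\mathcal V_{n,b}$ are covered, for large $n$, by $2^{O(n)}$ intervals of length $O((\max\Lambda)^{Kn/r})$. Those for which this happens infinitely often form a set of dimension $O(1/K)$. Intersect over $K$, and take a countable union over $b$ and $\Lambda$.
\end{proof}

\subsection{A rationality criterion}
The next lemma is a form of Cantor's theorem \cite{Cantor}. We include the short proof.

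\begin{lemma}\label{lem:cantor}
Suppose $f\in\R((z))$ is a quotient of two elements of $\Z[[z]]$, and also a quotient of two bounded analytic functions on the unit disc. Then $f\in\Q(z)$.
\end{lemma}

\begin{proof}
After multiplying $f$ by a power of $z$ and cancelling, we may assume that both denominators are nonzero at $0$. Write $f=\sum f_iz^i$ and $\Delta_n=\det(f_{i+j+1})_{0\le i,j<n}$. For any representation $f=G/U$ put
\[
\sum_{i,j\ge0}B_{ij}z^iw^j:=\frac{G(z)U(w)-G(w)U(z)}{z-w}=U(z)U(w)\sum_{i,j\ge0}f_{i+j+1}z^iw^j.
\]
Multiplication by $U$ is triangular, so $\det(B_{ij})_{i,j<n}=U(0)^{2n}\Delta_n$. The integer representation thus gives a nonzero integer $a$ with $a^{2n}\Delta_n\in\Z$ for all $n$.

For the bounded representation, row $i$ of $B$ lists the coefficients of
\[
U(w)\sum_jG_{i+j+1}w^j-G(w)\sum_jU_{i+j+1}w^j.
\]
Its $\ell^2$-norm tends to $0$ as $i\to\infty$, since $G,U$ are bounded and have square-summable coefficients. Hadamard's inequality gives $|\Delta_n|^{1/n}\to0$. Hence $\Delta_n=0$ for large $n$, and $f$ is rational by Kronecker's theorem. Its coefficients are rational, so $f\in\Q(z)$.
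\end{proof}

\subsection{CP-chains}
Let $\mathcal P$ be the compact space of probability measures on $\Omega$. For $\mu\in\mathcal P$ and a word $w$ with $\mu[w]>0$, let $\mu^w$ be the law of $\si^{|w|}\xi$ when $\xi$ has law $\mu$ conditioned on $[w]$. Define
\[
R(\mu,\xi):=(\mu^{\xi_1},\si\xi).
\]
A probability measure $P$ on $\mathcal P\times\Omega$ is \emph{adapted} if, under $P$, the conditional law of $\xi$ given $\mu$ is $\mu$. A \emph{CP-chain} is an adapted $R$-invariant measure. Its entropy is the conditional entropy $a(P):=H(\xi_1\mid\mu)$. By the chain rule,
\begin{equation}\label{eq:na}
H(\xi_1^n\mid\mu)=n\,a(P).
\end{equation}
The following construction is due to Furstenberg \cite{F70,F08}.

\begin{lemma}\label{lem:cp}
Let $m\in\mathcal P$. For $m$-almost every $\om$ there is an ergodic CP-chain $P$, supported on the set of limit points of the sequence $R^n(m,\om)$, with
\[
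a(P)\ge\liminf_{n\to\infty}-\tfrac1n\log m[\om_1^n].
\]
\end{lemma}

\begin{proof}
Write $R^n(m,\om)=(m_n,\si^n\om)$. For continuous $F:\mathcal P\to\R$ and a word $w$, the bounded variable $F(m_n)(1_{[w]}(\si^n\om)-m_n[w])$ depends only on $\om_1^{n+|w|}$ and has conditional mean zero given $\om_1^n$. By the law of large numbers for martingales, its averages tend to zero almost surely. So almost surely every weak limit $Q$ of $\frac1N\sum_{n<N}\delta_{R^n(m,\om)}$ is adapted. Then $R$ is continuous $Q$-almost everywhere, and $Q$ is invariant.

The variables $-\log m_n[\om_{n+1}]$ have bounded second moments, and their partial sums are $-\log m[\om_1^N]$. Their conditional means are the entropies of the first letter under $m_n$, which depend continuously on $m_n$. The same law of large numbers gives the stated lower bound for $a(Q)$.

Finally, apply the first paragraph with $\mu$ in place of $m$, for $Q$-typical $(\mu,\xi)$. It shows that almost every ergodic component of $Q$ is adapted. Choose such a component $P$, supported in $\supp Q$, with $a(P)\ge a(Q)$.
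\end{proof}

\section{Entropy of projections}\label{sec:entropy}

In this section $\la\in(0,1)$ is fixed and $(\xi_i)_{i\in\Z}$ is a stationary ergodic process with values in $\Sigma$. Let $\D_i$ be the partition of Euclidean space into dyadic cubes of side $2^{-i}$. For a measure or random vector $Y$ put
\[
H(Y;t):=H(Y,\D_{\lfloor t\chi\rfloor}),
\]
the entropy at scale $\la^t$. We call the cubes of $\D_{\lfloor t\chi\rfloor}$ the \emph{$t$-cells}. This entropy changes by $O(1)$ under isometries and under perturbations of size $O(\la^t)$. The letter $C$ denotes constants depending only on $\la,M,k$.

For a subspace $W\subset\R^k$ let $\Pi$ be the orthogonal projection onto $W^\perp$, and set
\[
Y:=\Pi\sum_{i\ge1}\xi_i\la^i,\qquad Y_n:=\Pi\sum_{i=1}^n\xi_i\la^i,\qquad\gamma(W):=\lim_{n\to\infty}\frac{H(Y;n)}{n\chi}.
\]
We will see that the limit exists. Clearly $\gamma(W)\le\codim W$. Our aim is to show that, when $W$ is maximal with a dimension drop, $Y_n$ has almost no entropy at exponential scales below $\la^n$.

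\begin{proposition}\label{prop:entropy}
Suppose $\gamma(W)<\codim W$, and $\gamma(W')=\codim W'$ for every subspace $W'\supsetneq W$. Then for every integer $K\ge2$,
\[
H(Y_n;Kn)-H(Y_n;n)=o(n).
\]
\end{proposition}

Identify $W^\perp$ with $\R^d$. Let $\F_t$ be generated by $(\xi_i)_{i\le t}$, let $\kappa$ be the conditional law of $Y$ given $\F_0$, and let $\kappa_t=\kappa\circ\si^t$ be that of $Y\circ\si^t$ given $\F_t$. Let $p$ be an orthogonal projection of $\R^d$, and let $i,t,r\ge0$ be integers with $|t\chi-i|\le\chi+1$. Given $\F_t$, the vector $Y=Y_t+\la^tY\circ\si^t$ lies in $O(1)$ cubes of $\D_i$. Concavity of conditional entropy therefore gives
\begin{equation}\label{eq:concave}
H(\kappa,p^{-1}\D_{i+r}\mid\D_i)\ge\E\big[H(p\kappa_t,\D_r)\mid\F_0\big]-C.
\end{equation}
The same holds with $p^{-1}\D_i$ in place of $\D_i$. In particular, $\E H(p\kappa;l)$ is superadditive in $l$ up to a constant. By stationarity the mutual information satisfies
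\begin{equation}\label{eq:past}
I(\F_0;\xi_1^l)=H(\xi_1^l)-lH(\xi_1\mid\F_0)=o(l),
\end{equation}
so $H(pY;l)=\E H(p\kappa;l)+o(l)$. Thus the limits defining $\gamma$ exist.

From now on assume the hypothesis of Proposition \ref{prop:entropy}, and write $\gamma=\gamma(W)<d$.

\begin{lemma}\label{lem:uniform}
As $l\to\infty$, we have convergence in $L^1$:
\[
\tfrac1lH(\kappa;l)\to\gamma\chi,\qquad\inf_p\tfrac1lH(p\kappa;l)\to(d-1)\chi,
\]
where $p$ ranges over the orthogonal projections of $\R^d$ onto hyperplanes.
\end{lemma}

\begin{proof}
For a family $\mathcal N$ of projections put $\phi_l=\inf_{p\in\mathcal N}H(p\kappa;l)$. Sum the second form of \eqref{eq:concave} over $0\le t<l$, using windows from scale $\la^t$ to scale $\la^{t+l_0}$. This gives
\[
\frac{\phi_l}l\ge\frac1{l_0}\E\Big[\frac1l\sum_{t<l}\phi_{l_0}\circ\si^t\Bigm|\F_0\Big]-\frac C{l_0}-O\Big(\frac{l_0}l\Big).
\]
By the ergodic theorem, the right side tends to $(\E\phi_{l_0}-C)/l_0$ in $L^1$.

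Take $\mathcal N=\{\mathrm{id}\}$ and $l_0$ large. Then the negative part of $H(\kappa;l)/l-\gamma\chi$ tends to $0$ in $L^1$. Its mean also tends to $0$, which proves the first assertion.

Let $p_0$ be a hyperplane projection and $\ep>0$. By hypothesis there are arbitrarily large $l_0$ with $\E H(p_0\kappa;l_0)\ge((d-1)\chi-\ep)l_0$. If $\mathcal N$ is the $\la^{l_0}$-neighbourhood of $p_0$, then $\phi_{l_0}\ge H(p_0\kappa;l_0)-C$. So the limit above exceeds $(d-1)\chi-2\ep$ for large $l_0$. Finitely many such neighbourhoods cover all hyperplane projections. Since always $H(p\kappa;l)\le(d-1)\chi l+C$, the second assertion follows.
\end{proof}

A \emph{level-$i$ component} of a measure is its normalized restriction to a cube of $\D_i$, rescaled to the unit cube. A random component is chosen according to the masses of the cubes. We use the following inverse theorem.

\begin{proposition}[{Hochman \cite[Theorem 2.8]{Hochman}}]\label{prop:hochman}
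Given a bounded cube in $\R^d$, $\ep>0$ and a large integer $r$, there is $\delta>0$ such that the following holds for large $N$. Let $\kappa,\eta$ be probability measures on the cube with
\[
H(\eta*\kappa,\D_N)<H(\kappa,\D_N)+\delta N.
\]
Then there are subspaces $V_0,\ldots,V_N$ such that, for $i$ uniform in $\{0,\ldots,N\}$ and random level-$i$ components $\kappa',\eta'$, both of the following hold with probability greater than $1-\ep$:
\begin{itemize}
\item[(a)] $H(\kappa',\D_r)\ge H(\pi_i\kappa',\D_r)+(\dim V_i-\ep)r$, where $\pi_i$ projects onto $V_i^\perp$;
\item[(b)] $\eta'$ gives mass at least $1-\ep$ to the $\ep$-neighbourhood of a translate of $V_i$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:growth}
For every $c>0$ there is $\delta>0$ such that, for all large $l$, the following holds with probability at least $1-c$. Every probability measure $\eta$ on $[0,2]^d$ with $H(\eta;l)\ge cl$ satisfies
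\[
H(\eta*\kappa;l)\ge H(\kappa;l)+\delta l.
\]
\end{lemma}

\begin{proof}
We choose $\ep$ small, then $r$ large, then $\delta$ small. Suppose $\eta$ violates the conclusion. Put $N=\lfloor l\chi\rfloor$, apply Proposition \ref{prop:hochman}, and let $I=\{i:V_i\ne0\}$. We use the telescoping identity
\begin{equation}\label{eq:multiscale}
H(\zeta,\D_N)=\frac1r\sum_{i=0}^NH(\zeta,\D_{i+r}\mid\D_i)+O(r),
\end{equation}
valid for measures $\zeta$ on a fixed bounded set.

First apply it to $\eta$, with $r'=\lfloor\log(1/\ep)\rfloor$ in place of $r$. If $i\notin I$, a component satisfying (b) has $H(\eta',\D_{r'})=O(1)$. Hence $cl\le d|I|+O(N/r'+\ep N+r')$. For small $\ep$ and large $l$ this gives $|I|\ge c'N$, where $c'=c/(2d\chi)$.

Next put
\[
\Phi:=\big|\tfrac1rH(\kappa,\D_r)-\gamma\big|+\big|\inf_p\tfrac1rH(p\kappa,\D_r)-(d-1)\big|,\qquad e_i:=\E\big[\Phi\circ\si^{\lceil i/\chi\rceil}\mid\F_0\big].
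\]
By Lemma \ref{lem:uniform}, $\E e_i=\E\Phi\to0$ as $r\to\infty$. By \eqref{eq:concave}, for every $i$,
\[
\tfrac1rH(\kappa,\D_{i+r}\mid\D_i)\ge\gamma-e_i-C/r.
\]
For $i\in I$ choose a hyperplane projection $p$ whose kernel lies in $V_i$. Every component satisfies $H(\kappa',\D_r)\ge H(p\kappa',\D_r)-C$. Those satisfying (a) obey the stronger bound
\[
H(\kappa',\D_r)\ge H(p\kappa',\D_r)+(1-\ep)r-C.
\]
By \eqref{eq:concave}, the mean of $H(p\kappa',\D_r)$ over the components is at least $(d-1-e_i)r-C$. Inserting these bounds in \eqref{eq:multiscale} gives
\begin{equation}\label{eq:toolarge}
H(\kappa,\D_N)\ge\gamma N+(d-\gamma)c'N-\sum_{i=0}^Ne_i-O(\ep N+N/r+r).
\end{equation}
Let $\tau=(d-\gamma)c'/4$. Choose $\ep$ and $r$ so that the last term is at most $\tau N$ for large $N$, and so that $\E\Phi<c\tau/2$. By Markov's inequality and Lemma \ref{lem:uniform}, for large $l$ we have
\[
\sum_ie_i\le\tau(N+1)\quad\text{and}\quad H(\kappa,\D_N)\le(\gamma+\tau)N
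\]
with probability at least $1-c$. This event does not depend on $\eta$, and on it \eqref{eq:toolarge} is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Let $\Delta=\la^{-n}Y_n\circ\si^{-n}$. It is $\F_0$-measurable, and $\Delta+Y$ has the law of $\la^{-n}Y$. Fix a large integer $l$, and let $T$ be the least multiple of $l$ with $T\ge(K-1)n$. Then
\begin{equation}\label{eq:total}
H(\Delta+Y;T)-H(\Delta+Y;0)=\gamma\chi T+o(n).
\end{equation}
Suppose the proposition fails. Then there is $c_0>0$, independent of $l$, such that $H(\Delta;T)-H(\Delta;0)\ge c_0T$ for infinitely many $n$. We consider only such $n$.

Let $t$ run through the multiples of $l$ in $[0,T)$. Let $\G_t$ be generated by $\xi_1^t$ and the $t$-cell of $\Delta$. Let $\Delta_t\in[0,2]^d$ be $\la^{-t}$ times the position of $\Delta$ relative to the lower corner of that cell, and let $\eta_t$ be its conditional law given $\G_t$. Condition further on $\xi_1^T$, and use the chain rule and \eqref{eq:past}. This yields
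\[
\sum_t\E H(\eta_t;l)\ge H(\Delta;T)-H(\Delta;0)-I(\F_0;\xi_1^T)-CT/l\ge c_0T/2
\]
for large $l$ and $n$. Since $H(\eta_t;l)\le d\chi l+C$, there is $c>0$, independent of $l$, such that the probability of $\{H(\eta_t;l)\ge cl\}$ is at least $2c$ on average over $t$. We always have $H(\eta_t*\kappa_t;l)\ge H(\kappa_t;l)-C$. Lemma \ref{lem:growth} therefore gives
\begin{equation}\label{eq:gain}
\sum_t\E H(\eta_t*\kappa_t;l)\ge\frac Tl\big(\E H(\kappa;l)+c\delta l-C\big).
\end{equation}

We compare this with \eqref{eq:total}. Conditioning on $\G_t$ gives
\[
H(\Delta+Y;t+l)-H(\Delta+Y;t)\ge H(\Delta_t+Y\circ\si^t;l\mid\G_t)-C.
\]
Up to an error $O(\la^l)$, the vector $Y\circ\si^t$ is a function of the block $B=\xi_{t+1}^{t+l}$. Let $\beta_t$ and $\beta'_t$ be the laws of $B$ given $\F_t$ and given $\xi_1^t$. By stationarity and martingale convergence, their mean total variation distance tends to $0$ as $t\to\infty$. Now $\Delta_t$ and $\G_t$ are $\F_t$-measurable, and $\beta'_t$ is $\G_t$-measurable. So the law of $(\Delta_t,B)$ given $\G_t$ is close in mean total variation to $\eta_t\times\beta'_t$, and hence to $\eta_t\times\beta_t$, uniformly in $n$. For fixed $l$ only boundedly many cells are involved. Thus
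\[
H(\Delta_t+Y\circ\si^t;l\mid\G_t)\ge\E H(\eta_t*\kappa_t;l)-C-o(1)\qquad(t\to\infty).
\]
Sum over $t$, use \eqref{eq:total} and \eqref{eq:gain}, and let $n\to\infty$. We obtain
\[
\gamma\chi\ge\tfrac1l\E H(\kappa;l)+c\delta-C/l.
\]
Letting $l\to\infty$ gives $c\delta\le0$, a contradiction.
\end{proof}

\section{CP-chains on parallel lines}\label{sec:lines}

Let $P$ be an ergodic CP-chain. The law $\nu$ of $\xi$ is shift-invariant and ergodic, and we write $h(\nu)$ for its entropy. Section \ref{sec:entropy} applies to its two-sided extension.

\begin{proposition}\label{prop:alternative}
Let $\la\in(0,1)\setminus\mathcal E$ and $0\ne v\in\R^k$. Suppose that, $P$-almost surely, the set $\{\xi'(\la):\xi'\in\supp\mu\}$ lies on a line parallel to $v$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $h(\nu)\ge a(P)+(k-1)\chi$;
\item[(ii)] there is a nonzero $A\in\Z[z]^k$ such that, with positive probability, the series $A(z)\cdot\xi'(z)$ is the same for all $\xi'\in\supp\mu$.
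\end{itemize}
\end{proposition}

For $\mu\in\mathcal P$ let $L(\mu)\subset\R((z))^k$ be the span over $\R((z))$ of
\[
\{\xi(z)-\xi'(z):\xi,\xi'\in\supp\mu\}.
\]
First we show that stationarity forces this space to be defined by polynomial equations.

\begin{lemma}\label{lem:rational}
Almost surely, if $\dim L(\mu)<k$, then some nonzero $A\in\Z[z]^k$ annihilates $L(\mu)$.
\end{lemma}

\begin{proof}
For a word $w$ with $\mu[w]>0$, let $E_w(z)$ be the mean of $\xi(z)$ under $\mu$ conditioned on $[w]$. Write $E_\emptyset$ for the unconditional mean, and define the random series
\[
g(z)=\sum_{i\ge1}g_iz^i:=E_{\xi_1}(z)-E_\emptyset(z).
\]
The increments of the martingale $E_{\xi_1^n}(z)$ are $z^{n-1}g\circ R^{n-1}$. Taking the coefficient of $z^j$ gives
\[
\xi_j-\E[\xi_j\mid\mu]=\sum_{n=1}^jg_{j-n+1}\circ R^{n-1}.
\]
The terms are orthogonal and $P$ is invariant, so $\sum_{i\le j}\E|g_i|^2\le kM^2$ for all $j$. Hence the coordinates of $g$ lie almost surely in the Hardy space $H^2$. By invariance and adaptedness, for almost every $\mu$ the same is true of $E_w-E_\emptyset$ for all $w$ with $\mu[w]>0$.

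These vectors span $L(\mu)$. Indeed, let $u\in\R[[z]]^k$. If $u\cdot\xi(z)$ is constant on $\supp\mu$, then averaging gives $u\cdot(E_w-E_\emptyset)=0$. The converse holds because $E_{\xi_1^n}$ agrees with $\xi(z)$ up to degree $n$. So the two families have the same annihilator.

Thus $L(\mu)$ has one basis with entries in $\Z[[z]]$ and another with entries in $H^2$. Let $r=\dim L(\mu)<k$. Reorder the coordinates so that the first $r$ of them are independent on $L(\mu)$. There are unique $f_1,\ldots,f_r\in\R((z))$ with
\[
c_k=f_1c_1+\cdots+f_rc_r\quad\text{for all }(c_1,\ldots,c_k)\in L(\mu).
\]
By Cramer's rule, each $f_j$ is a quotient of two minors of any basis. Every $H^2$ function is a quotient of bounded analytic functions, and such quotients form a field. So Lemma \ref{lem:cantor} gives $f_j\in\Q(z)$. Clearing denominators gives $A$.
\end{proof}

If instead $L(\mu)$ is full, we find entropy at exponential scales in every projection. Recall that $Y_n$ depends on the subspace $W$.

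\begin{lemma}\label{lem:hidden}
Suppose $\la\notin\mathcal E$ and $P(\dim L(\mu)=k)>0$. There are $c>0$ and an integer $K\ge2$ such that, for every proper subspace $W$ and all large $n$,
\[
H(Y_n;Kn\mid\mu)\ge cn.
\]
\end{lemma}

\begin{proof}
If $\dim L(\mu)=k$, there are $\xi^0,\ldots,\xi^k\in\supp\mu$ with $\det(\xi^i(z)-\xi^0(z))_{i=1}^k\not\equiv0$. Each coefficient of this determinant depends on finitely many letters. Hence there are $b\ge1$, $\ep>0$ and words $w^0,\ldots,w^k$ of length $b$ with two properties. First, for any extensions of these words, the determinant is not divisible by $z^{b+1}$. Second, the event
\[
\mathcal B:=\{\mu[w^i]\ge\ep\text{ for all }0\le i\le k\}
\]
has probability at least $\ep$. Let $K_0$ be given by Lemma \ref{lem:dioph} for this $b$. Put $K=K_0+2$, and let $U$ be the $Kn$-cell of $Y_n$. It is a function of $\xi_1^n$.

We claim that for large $n$ there are no $k+1$ words of length $n$ that give the same value of $U$ and begin with $uw^0,\ldots,uw^k$ for a common word $u$. Otherwise, delete $u$ and subtract the first word from the others. This gives polynomial vectors $c^1,\ldots,c^k$ with
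\[
|c^i(\la)|\le C,\qquad|\Pi c^i(\la)|\le C\la^{(K-1)n}.
\]
Since $\Pi\ne0$, their determinant $D\in\mathcal V_{n,b}$ satisfies $|D(\la)|\le C\la^{(K_0+1)n}$. This contradicts Lemma \ref{lem:dioph}.

Let $t$ be a multiple of $b$ with $t+b\le n$. Condition on $\mu$ and $\xi_1^t$, and suppose $R^t(\mu,\xi)\in\mathcal B$. Each $w^i$ then has probability at least $\ep$ of being the next block $\xi_{t+1}^{t+b}$. By the claim, every value of $U$ excludes one of them. The relative entropy of the law of this block given $U$, with respect to its law before $U$ is revealed, is therefore at least $-\log(1-\ep)\ge\ep$. By invariance of $P$ and the chain rule,
\[
H(U\mid\mu)\ge\sum_tI\big(U;\xi_{t+1}^{t+b}\mid\mu,\xi_1^t\big)\ge\ep^2\lfloor n/b\rfloor.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alternative}]
If $\dim L(\mu)<k$ almost surely, then (ii) follows from Lemma \ref{lem:rational} and the countability of $\Z[z]^k$. So assume that $P(\dim L(\mu)=k)>0$.

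Suppose $\gamma(\R v)<k-1$. Choose a subspace $W\ni v$ of maximal dimension with $\gamma(W)<\codim W$. For this $W$, the vector $Y$ is almost surely a function of $\mu$. Thus $H(Y_n;n\mid\mu)\le C$, and Lemma \ref{lem:hidden} gives
\[
H(Y_n;Kn)-H(Y_n;n)\ge H(Y_n;Kn\mid\mu)-H(Y_n;n\mid\mu)\ge cn-C.
\]
This contradicts Proposition \ref{prop:entropy}. Hence $\gamma(\R v)=k-1$.

Now take $W=\R v$. The $n$-cell of $Y$ is a function of $\mu$, and $\xi_1^n$ determines it up to $O(1)$ choices. By \eqref{eq:na},
\[
H(\xi_1^n)\ge H(Y;n)+H(\xi_1^n\mid\mu)-C=(k-1)\chi n+a(P)n+o(n).
\]
This proves (i).
\end{proof}

\section{Joint expansions and joint orbits}\label{sec:orbits}

\subsection{The upper bound}
It remains to pass from alternative (ii), which concerns limits of tails, to an identity for the whole expansion.

\begin{proof}[Proof of Theorem \ref{th:general}]
Suppose the set has dimension greater than $\alpha$, where $\alpha>\max\{0,\theta-k+1\}$. By countable stability we may fix $N$ in \eqref{eq:greedy} and restrict $\la=1/q$ to a compact interval $\Lambda\subset(0,1)$. Let $\mathcal Z\subset\Omega$ be the Borel set of expansions that satisfy the conditions of the theorem with these restrictions. Each $\om\in\mathcal Z$ determines its parameter $\la(\om)$, which depends continuously on $\om$.

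Apply Frostman's lemma to the analytic set $\la(\mathcal Z)$, and lift the resulting measure by a measurable selection. We obtain a probability measure $m$ carried by $\mathcal Z$ with $m\{\om:\la(\om)\in I\}\le C|I|^\alpha$ for all intervals $I$. Thus $\la(\om)\notin\mathcal E$ almost surely, and Lemma \ref{lem:nearby}(i) gives
\begin{equation}\label{eq:frostman}
m[\om_1^n]\le C\la(\om)^{\alpha n}.
\end{equation}

For nonzero $A\in\Z[z]^k$ and $j\ge1$, let $\mathcal Z_{A,j}$ be the set of $\om\in\mathcal Z$ for which $A(z)\cdot(\om(z)-\x)$ has a zero of order exactly $j$ at $\la(\om)$. The sequences in $\mathcal Z$ are non-resonant, so for each $A$ these sets partition $\mathcal Z$. By martingale convergence, almost every $\om$ satisfies
\begin{equation}\label{eq:density}
m\big(\mathcal Z_{A,j}\mid[\om_1^n]\big)\to1\quad\text{for all }A,j\text{ with }\om\in\mathcal Z_{A,j}.
\end{equation}

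Fix a typical $\om$ and put $\la=\la(\om)$. Let $P$ be given by Lemma \ref{lem:cp}. By \eqref{eq:frostman}, $a(P)\ge\alpha\chi$. The measure $\nu$ lives on the orbit closure of $\om$, so $h(\nu)\le\theta\chi$.

Let $(\mu,\xi)\in\supp P$, say $R^{n_i}(m,\om)\to(\mu,\xi)$ with $n_i\to\infty$. For every $\xi'\in\supp\mu$ there are
\begin{equation}\label{eq:approx}
\om^{(i)}\in\mathcal Z\cap[\om_1^{n_i}]\quad\text{with}\quad\si^{n_i}\om^{(i)}\to\xi'.
\end{equation}
By Lemma \ref{lem:nearby}(ii), Proposition \ref{prop:alternative} applies with $v=\frac{d\om}{dz}(\la)$. Alternative (i) would give $\theta\ge\alpha+k-1$, contrary to the choice of $\alpha$. So (ii) holds for some $A$.

We claim that almost surely some $\xi'\in\supp\mu$ has $\xi'(\la)\ne\xi(\la)$. By the ergodic theorem, $-\frac1n\log\mu[\xi_1^n]\to a(P)>0$. So $\mu$ has no atoms, and its support is uncountable. By \eqref{eq:approx}, each coordinate of a point of $\supp\mu$ satisfies \eqref{eq:greedy} for all $n\ge1$, with $\le$ in place of $<$. If two such scalar sequences have the same value and first differ at position $n$, then the one with the larger digit has only zeros after position $n$. Hence evaluation at $\la$ is at most countable-to-one on $\supp\mu$. This proves the claim.

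We can therefore choose $(\mu,\xi)\in\supp P$ and $\xi'\in\supp\mu$ with
\[
A(z)\cdot(\xi'(z)-\xi(z))\equiv0,\qquad\xi'(\la)\ne\xi(\la).
\]
Let $j$ be such that $\om\in\mathcal Z_{A,j}$. By \eqref{eq:density}, the sequences in \eqref{eq:approx} may be taken in $\mathcal Z_{A,j}$. Put $\la_i=\la(\om^{(i)})$. By Lemma \ref{lem:nearby}(ii),
\[
\la_i^{-n_i}(\la_i-\la)\to t\ne0.
\]
Write $F=A\cdot(\om-\x)=(z-\la)^j\Psi(z)$ with $\Psi(\la)\ne0$, and put $F_i=A\cdot(\om^{(i)}-\x)$. The functions
\[
G_i:=z^{-n_i}F_i-z^{-n_i}F=A\cdot(\si^{n_i}\om^{(i)}-\si^{n_i}\om)
\]
tend to zero locally uniformly in the unit disc, so $G_i^{(j-1)}(\la_i)\to0$. On the other hand, $z^{-n_i}F_i$ vanishes to order $j$ at $\la_i$. Leibniz's rule therefore gives
\[
G_i^{(j-1)}(\la_i)=-j!\,\Psi(\la_i)\la_i^{-n_i}(\la_i-\la)+O\big(n_i^{\,j}\la_i^{-n_i}|\la_i-\la|^2\big)\longrightarrow-j!\,\Psi(\la)t\ne0.
\]
This contradiction completes the proof.
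\end{proof}

Resonance is easy to exclude in the cases we need.

\begin{lemma}\label{lem:nonres}
Let $\x\in(0,\infty)^k$.
\begin{itemize}
\item[(i)] If $x_1,\ldots,x_k$ are linearly independent over $\Q$, no sequence is resonant.
\item[(ii)] If $k=2$ and $x_1/x_2\ne a/b$ for all $a,b\in\{1,\ldots,M\}$, only countably many sequences are resonant.
\item[(iii)] If $k=2$ and $x_1=x_2\notin\Q$, the two coordinates of a resonant sequence coincide.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq:resonant} we may assume $A(0)\ne0$. Then $A(0)\cdot\x=0$, which proves (i).

For (ii), suppose two different sequences are resonant with the same $A$. The first nonzero coefficient of their difference lies in $\{-M,\ldots,M\}^2$ and is orthogonal to $A(0)$. It is thus parallel to $\x$, which is excluded. So each $A$ accounts for at most one sequence.

In (iii) we have $x_1(A_1+A_2)\in\Z[[z]]$. Hence $A_2=-A_1\ne0$, and the assertion follows.
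\end{proof}

\subsection{Joint orbits}
In this subsection $M>q$, and the expansions are those generated by $T_q$. They are characterized by the property that all their tails have value less than $1$. The next lemma is standard.

\begin{lemma}\label{lem:orbit}
If $\om$ is the expansion of $\x\in(0,1)^k$ generated by $T_q$, then $\dim_HO_q(\x)=h(\om)/\log q$.
\end{lemma}

\begin{proof}
The set $O_q(\x)$ is the image of the orbit closure of $\om$ under $\xi\mapsto\xi(\la)$. This gives the upper bound.

For the lower bound, consider the scalar words of length $n$ all of whose suffixes have value less than $1$, and whose own value lies in a given half-open interval of length $q^{-n}$. Let $u$ be the lexicographically least of them. Any other one, first differing from $u$ at position $j$, must be $u_1\ldots u_{j-1}(u_j+1)0^{n-j}$; otherwise its value would exceed that of $u$ by more than $q^{-n}$. So there are at most $n+1$ such words. Consequently, a ball of radius $q^{-n}$ meets the images of $O(n^k)$ cylinders of length $n$ in the orbit closure. Take an ergodic measure of entropy $h(\om)$ on the orbit closure, and apply the Shannon--McMillan--Breiman theorem and the mass distribution principle.
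\end{proof}

\begin{proof}[Proof of Theorem \ref{th:orbits}]
We may assume that $J$ is bounded and $M>\sup J$. The upper bound follows from Theorem \ref{th:general} and Lemmas \ref{lem:nonres}(i) and \ref{lem:orbit}.

For the lower bound let $0<\alpha<\theta-k+1$; note that $\alpha<1$. Every coordinate has entropy at most $\log q$. So it suffices to find sets of bases in $J$, of dimension arbitrarily close to $\alpha$, in which the expansion of $x_1$ has entropy at most $\alpha\log q$.

Let $n$ be the first position at which the digit of $x_1$ is not constant on $J$. The continuous function $qT_q^{n-1}x_1$ takes an integer value at some $p\in J$. So the expansion of $x_1$ in base $p$ has the form $w0^\infty$. Choose $p'\in(p^\alpha,p)$ and $\ep>0$ with $p+\ep\in J$. For each $l$ there are at least $(p')^l$ words of length $l$ that occur in $T_{p'}$-expansions. Take $N$ large and then $L$ large. We can choose a set $\mathcal W$ of $\lfloor p^{\alpha L}\rfloor$ words of length $L$, each consisting of such a word followed by $0^N$.

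Every tail of a sequence $e\in\mathcal W^\N$ has value at most
\[
\rho:=\frac{p'}p+\frac{Mp^{-N}}{p-1}<1
\]
in base $p$, and hence in every larger base. For large $N$, all tails of $w0^Ne$ have value less than $1$ in base $p$, and the base $q(e)$ in which this sequence has value $x_1$ lies in $[p,p+\ep]$. Thus $w0^Ne$ is the $T_{q(e)}$-expansion of $x_1$. Its entropy is at most $\alpha\log p\le\alpha\log q(e)$.

If $w0^Ne$ and $w0^Ne'$ first differ at position $j$, their values in base $q(e)$ differ by at least $(1-\rho)(p+\ep)^{-j}$. Values are uniformly Lipschitz in the base, so $|q(e)-q(e')|\ge c(p+\ep)^{-j}$. Therefore
\[
\dim_H\{q(e):e\in\mathcal W^\N\}\ge\frac{\log|\mathcal W|}{L\log(p+\ep)},
\]
which is arbitrarily close to $\alpha$.
\end{proof}

\begin{remark}\label{rem:example}
Theorem \ref{th:orbits} fails for $\x=(x,2x)$ with $0<x<1/4$. Each $e\in\{1,2\}^\N$ represents $x$ in a base $q(e)>5$, and $e$ and $2e$ are the $T_{q(e)}$-expansions of $x$ and $2x$. So $\dim_HO_{q(e)}(\x)\le\log2/\log5<1$. By the last step of the proof above, the bases $q(e)$ form a set of positive dimension.
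\end{remark}

\section{Common univoque bases}\label{sec:univoque}

\begin{proof}[Proof of Theorem \ref{th:transversal}]
Let $q$ lie in the intersection, and let $\om$ be the vector of unique $q$-expansions. Unique expansions are greedy, and each has entropy at most $s(q)\log q$. So $h(\om)\le ks(J)\log q$. By Lemma \ref{lem:nonres}, $\om$ is non-resonant for all but countably many $q$. Theorem \ref{th:general} with $\theta=ks(J)$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multiple}]
For such a base $q$, the expansions of $x$ form an at most countable compact set with at least two points. So at least two of them are isolated. An isolated expansion has a tail that is a unique expansion. Hence it is eventually greedy and has entropy at most $s(q)\log q$. The two expansions together form an expansion of $(x,x)$, which is non-resonant by Lemma \ref{lem:nonres}(iii). Apply Theorem \ref{th:general} with $k=2$ and $\theta=2s(J)$.
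\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rank}]
For (ii), let $J=(1,M+1-1/n]$ with $n\ge2$. Then $s(J)<1$. Choose $k\ge1/(1-s(J))$ rationally independent points of $X$. By Theorem \ref{th:transversal}, $\dim_H(J\cap\U(X))=0$. Let $n\to\infty$.

For (i), put $B=M+1$. Fix a large integer $N$ and choose $L$ with $(3/2)^L\ge N$. We will take $\Gamma>1$ large and then $\ep>0$ small. Let $I_0=[B-2\ep,B-\ep]$. For $x\in X$ and $q\in I_0$ write $y_n(q)=T_q^nx$. We need three observations.

First, if $y_n(q)>3\ep$ for all $n\ge1$, then $x\in\U_q$. Indeed, another expansion would have a smaller digit at the first difference. This would leave a remainder greater than $1+3\ep\ge M/(q-1)$, which is impossible.

Second, suppose $y_1,\ldots,y_n$ are positive on an interval. Then the first $n$ digits are constant there, and
\begin{equation}\label{eq:speed}
xq^{n-1}\le y_n'(q)=\sum_{j=0}^{n-1}q^{n-1-j}y_j(q)\le\frac{q^n}{q-1}.
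\end{equation}

Third, for $y\in[0,1]$ and $j\le L$, the number $T_q^jy$ is within $O_L(\ep)$ of $B^jy$ modulo $1$. So there is $C_L$ such that
\begin{equation}\label{eq:avoid}
\dist(y,B^{-L}\Z)>C_L\ep\quad\Longrightarrow\quad T_q^jy>3\ep\quad(1\le j\le L).
\end{equation}

For a closed interval $I\subset I_0$ let $n(I)$ be the least $n$ with $(\min I)^n|I|\ge\Gamma\ep$. Call $I$ \emph{good} if $y_j>3\ep$ on $I$ for all $1\le j\le n(I)$ and all $x\in X$. The number $n(I_0)$ is bounded in terms of $\Gamma$. Each $y_j$ is strictly increasing just to the left of $B$, so it has a positive limit as $q\uparrow B$. Hence $I_0$ is good for small $\ep$.

Let $I$ be good and $n=n(I)$. Since $|I|\le B\Gamma\ep(3/2)^{-n}$, the quantity $q^n$ varies by a factor of at most $2$ on $I$ when $\ep$ is small. By \eqref{eq:speed}, $y_n'$ lies between $c\Gamma\ep/|I|$ and $C\Gamma\ep/|I|$, where $c,C$ depend only on $X$ and $M$. So $y_n(I)$ has length at most $C\Gamma\ep$. For small $\ep$ it meets the closed $C_L\ep$-neighbourhood of $B^{-L}\Z$ in at most one interval. The preimage of that interval has length at most $2C_L|I|/(c\Gamma)$, which is less than $|I|/N$ for large $\Gamma$.

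Divide $I$ into $N$ equal intervals $I'$. They satisfy $n(I')\le n+L$. By \eqref{eq:avoid}, at least $N-2|X|$ of them are good. Iterating from $I_0$ produces a subset of $\U(X)$ of dimension at least $\log(N-2|X|)/\log N$. Let $N\to\infty$.
\end{proof}

\section{Final remarks and questions}

The bound in Theorem \ref{th:general} is attained, by Theorem \ref{th:orbits}. For common univoque bases, however, we have proved only the upper bound \eqref{eq:main} and the full dimension statement in Theorem \ref{th:rank}(i). Equality in \eqref{eq:main} cannot hold on every interval, since each $\U(x_i)$ has gaps.

{\bf Question 1}: Let $q$ be a limit from the left of bases where the entropy of the unique expansions is not locally constant, and suppose $s(q)>1-1/k$. Are there rationally independent $k$-tuples whose common univoque bases near $q$ have dimension arbitrarily close to $1-k(1-s(q))$?

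Theorem \ref{th:general} reduces rationally dependent tuples to the identities \eqref{eq:resonant}.

{\bf Question 2}: What replaces the formula of Theorem \ref{th:orbits} for a tuple with a given space of rational relations?

Our method needs a set of bases of positive dimension to magnify.

{\bf Question 3}: For rationally independent $\x$, is the set of $q$ with $\dim_HO_q(\x)<k-1$ countable?

\end{document}
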